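# Optimal partitions for the Yamabe equation below dimension ten

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that regular optimal $\ell$-partitions for the Yamabe equation exist for every $\ell\ge2$ on closed manifolds of dimension $9$, provided that the Weyl tensor stays away from zero on a region which is wide in two directions. In dimension $10$ one direction suffices. Every closed $9$-manifold admitting positive scalar curvature carries an open set of such metrics. In contrast, in dimensions $3$ to $6$ every metric has optimal $\ell$-partitions for only finitely many $\ell$.

## 1. Introduction and statement of results

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $m\ge3$, with scalar curvature $S_g$ and Weyl tensor $W_g$. Its Yamabe equation is
$$\mathscr L_gu:=-\Delta u+\kappa_mS_gu=|u|^{2^*-2}u,\qquad \kappa_m=\tfrac{m-2}{4(m-1)},\quad 2^*=\tfrac{2m}{m-2}.\tag{1.1}$$
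Throughout, $\mathscr L_g$ is coercive, so $\|u\|^2:=\int_M(|\nabla u|^2+\kappa_mS_gu^2)$ defines a norm on $H^1(M)$. Write $|\cdot|_r$ for the $L^r$ norm. For an open set $\Omega\subset M$ put
$$J(u):=\tfrac12\|u\|^2-\tfrac1{2^*}|u|_{2^*}^{2^*},\qquad c_\Omega:=\inf\{J(u):0\ne u\in H^1_0(\Omega),\ \|u\|^2=|u|_{2^*}^{2^*}\}.$$
An *optimal $\ell$-partition* is a family of disjoint nonempty open sets $\Omega_1,\dots,\Omega_\ell$ which minimizes $\sum_ic_{\Omega_i}$ and for which every $c_{\Omega_i}$ is attained.

Clapp, Pistoia and Tavares [CPT] obtained such partitions, for every $\ell$, as limits of least energy solutions to the system
$$\mathscr L_gu_i=|u_i|^{2^*-2}u_i+\lambda\beta\sum_{j\ne i}|u_j|^\beta|u_i|^{\beta-2}u_i,\qquad\beta=\tfrac{2^*}2,\quad i=1,\dots,\ell,\tag{1.2}$$
as $\lambda\to-\infty$. They assume that $g$ is not locally conformally flat and that either $m\ge11$, or $m=10$ and $|S_g|^2<\frac5{28}|W_g|^2$ everywhere. The case $\ell=2$, $m\ge11$ goes back to Ammann and Humbert [AH]. For $m\le10$, Premoselli and Vétois [PV] showed that metrics near the round one have no optimal $2$-partition. So in these dimensions a nonzero Weyl tensor is not enough.

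We give a sufficient condition which reaches dimension $9$. We say that $(M,g)$ has *geometry bounded by $\Lambda$* if
$$\operatorname{inj}(M)\ge\Lambda^{-1},\qquad|\nabla^j\mathrm{Rm}|\le\Lambda\ \ (0\le j\le20),\qquad\|u\|^2\ge\Lambda^{-1}\!\int_M(|\nabla u|^2+u^2).$$
No bound on the diameter or the volume is imposed. Set $K_\Lambda:=\{x\in M:|W_g(x)|\ge\Lambda^{-1}\}$.

The *Urysohn width* $w_k(K)$ of a compact set $K\subset M$ is the infimum of those $D$ for which $K$ has a finite cover by closed subsets of diameter at most $D$, with no point in more than $k+1$ of them. By Lebesgue's covering theorem, $w_0(K)\ge w_1(K)\ge D$ whenever $K$ contains a square whose opposite sides are at distance at least $D$.

**Theorem 1.1.** *For every $\Lambda$ there is $D=D(\Lambda)$ with the following property. Let $(M,g)$ have geometry bounded by $\Lambda$, and assume one of the conditions*

- *$(B1)$ $m=9$ and $w_1(K_\Lambda)>D$;*
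- *$(B2)$ $m=10$ and $w_0(K_\Lambda)>D$.*

*Let $\ell\ge2$ and $\lambda_n\to-\infty$. Then (1.2) with $\lambda=\lambda_n$ has nonnegative least energy fully nontrivial solutions, in the sense of [CPT]. Any sequence of such solutions has a subsequence for which:*

1. *it converges in $H^1\cap C^{0,\alpha}$, for all $\alpha<1$, to Lipschitz functions $u_1,\dots,u_\ell$;*
2. *the sets $\Omega_i=\{u_i>0\}$ are connected and form an optimal $\ell$-partition;*
3. *$M\smallsetminus\bigcup_i\Omega_i$ is the union of a $C^{1,\alpha}$ hypersurface and a closed set of Hausdorff dimension at most $m-2$;*
4. *if $\ell=2$, then $u_1-u_2$ is a least energy sign-changing solution of (1.1).*

**Corollary 1.2.** *Let $m\in\{9,10\}$. The conclusions of Theorem 1.1 hold, for every $\ell\ge2$:*

*(a) on $(X\times N,\,g_X+t^2g_N)$ for all large $t$, where $X$ and $N$ are closed, $g_X$ has positive scalar curvature, $\dim N\ge2$ and $\dim X+\dim N=m$;*

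*(b) for a nonempty $C^\infty$-open set of metrics on any closed $m$-manifold which admits a metric of positive scalar curvature.*

Examples are $\mathbb S^7\times\mathbb T^2$ and $\mathbb S^8\times\mathbb T^2$ with a large flat torus. The second violates the curvature inequality of [CPT]. In low dimensions no such example exists.

**Theorem 1.3.** *If $3\le m\le6$, there is $v_0=v_0(M,g)>0$ such that every set of every optimal partition has volume at least $v_0$. Hence there is no optimal $\ell$-partition for $\ell>\operatorname{Vol}(M)/v_0$.*

So the least dimension in which some closed manifold has optimal $\ell$-partitions for infinitely many $\ell$ is $7$, $8$ or $9$. We have not been able to decide dimensions $7$ and $8$; see Remark 4.5.

In [CPT] a new component is created by placing a bubble inside an old one, which is too expensive when $m=9$. We place it on the free boundary. In dimension $9$ this lowers the energy wherever $W_g\neq0$ and the old components vanish to order greater than $7/6$, and we show that this happens if three of them meet. The width condition forces such a meeting. The main difficulty is to bound the size of the components independently of $\ell$, since some of them may be highly concentrated.

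In Theorem 1.3 the delicate case is $m=6$, where the Weyl tensor can lower the energy of arbitrarily small sets. A small component then has exponentially small amplitude. We exclude this by a unique continuation argument in which the other concentrated components act as sources.

Several tools come from earlier work. The extremality inequalities and the multiphase monotonicity formula are due to Conti, Terracini and Verzini [CTV1, CTV2], after Alt, Caffarelli and Friedman [ACF]. Our analysis of junctions is modelled on the frequency gap of [ST] and the clean-up lemmas of [CL, OV]. Lemma 3.2 uses the method of Bianchi and Egnell [BE] and is related to the inequality of Li and Ricciardi [LR]. Deriving a Carleman estimate from inner and outer variations is an idea of Halavati and Spolaor [HS]. Powers of radii, as in Lemma 3.1, also govern the Brezis–Nirenberg partitions of [PRV]. For the related but different problem of higher conformal eigenvalues, see [HPP1, HPP2].

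## 2. Maximizers for the partition problem

Every $(M,g)$ as above has geometry bounded by some $\Lambda$. In Sections 2–4 the positive constants $c,C,r_0$ depend only on $m$ and $\Lambda$, unless we say otherwise. The balls $B_r(x)$ used in local estimates have radius at most $r_0$, and $\operatorname{av}_B$ denotes the mean over $B$. Put $p:=2^*-1$.

Let $\sigma_m$ be the sharp Sobolev constant of $\mathbb R^m$ and $E_0:=\sigma_m^{m/2}$. For $u\ne0$ define
$$E(u):=\big(\|u\|/|u|_{2^*}\big)^m,\qquad\gamma(u):=E_0-E(u).$$
Then $mc_\Omega$ is the infimum of $E$ over $H_0^1(\Omega)\smallsetminus\{0\}$. We call $\gamma(u)$ the *gain* of $u$.

A tuple $(u_1,\dots,u_\ell)$ in $H^1(M)$ is *segregated* if $u_i\ge0$, $u_i\ne0$ and $u_iu_j=0$ for $i\ne j$. Set
$$d_\ell:=\sup\Big\{\sum_{i=1}^\ell\gamma(u_i):(u_1,\dots,u_\ell)\text{ segregated}\Big\},\qquad d_0:=0 .$$
A *maximizer* is a tuple attaining $d_\ell$, normalized by $\|u_i\|^2=|u_i|_{2^*}^{2^*}=E(u_i)$. We write $\Omega_i=\{u_i>0\}$.

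**Lemma 2.1.** *The least energy solutions on the sets of an optimal partition form a maximizer. Moreover $d_\ell\ge d_{\ell-1}$, and each component of a maximizer satisfies $c\le E(u_i)\le E_0$.*

*Proof.* Approximate a segregated tuple in $H^1$ by smooth $v_i\ge0$. The Lipschitz functions $(v_i-\sum_{j\ne i}v_j)^+$ approximate it as well, and their positivity sets are open and disjoint. Hence the infimum of $\sum_i mc_{\Omega_i}$ over open partitions is $\ell E_0-d_\ell$. This gives the first claim.

A tuple can be made to vanish on a tiny ball by a small change in $H^1$, and $mc_B\le E_0$ for every ball $B$. So $d_\ell\ge d_{\ell-1}$. Finally, $d_\ell-\gamma(u_i)\le d_{\ell-1}$ gives $E(u_i)\le E_0$, and the Sobolev inequality gives $E(u_i)\ge c$. ∎

**Proposition 2.2** ([CPT]). *Let $m\in\{9,10\}$, let $g$ not be locally conformally flat, and let $\ell\ge2$. If $d_\ell>d_{\ell-1}$, then the conclusions of Theorem 1.1 hold for this $\ell$, and the limit $(u_1,\dots,u_\ell)$ is a continuous maximizer.*

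*Proof.* By Lemma 2.1, the hypothesis is inequality (4.1) of [CPT]. The solutions of (1.2) exist by [CPT, Theorem 1.1], because $\beta=\frac97\in(\frac87,\frac{10}7)$ when $m=9$. The rest is [CPT, Lemmas 4.1–4.4, Theorem C.1 and the proof of Theorem 1.2]. Their assumption $(A3)$ is used there only to verify that inequality. ∎

For $Z\in H^1(M)$, $G\in L^2(M)$, a smooth function $\mu$ and a smooth vector field $X$, put
$$\mathcal O(Z,G;\mu):=\int\langle\nabla Z,\nabla(\mu Z)\rangle-\mu GZ,$$
$$\mathcal I(Z,G;X):=\int\langle\nabla_{\nabla Z}X,\nabla Z\rangle-\tfrac12|\nabla Z|^2\operatorname{div}X-G\langle X,\nabla Z\rangle .$$
For tuples we sum over the components. A pair $(Z,G)$ of tuples is *stationary* if both expressions vanish for all $\mu$ and $X$.

**Lemma 2.3.** *Let $u$ be a maximizer, $f_i:=u_i^p-\kappa_mS_gu_i$ and $\hat u_i:=u_i-\sum_{j\ne i}u_j$. Then each $u_i$ is bounded, and*
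$$-\Delta u_i\le f_i,\qquad-\Delta\hat u_i\ge f_i-\sum_{j\ne i}f_j\qquad\text{weakly on }M.\tag{2.1}$$
*Moreover $\mathcal O(u_i,f_i;\mu)=0$ for each $i$ and $\mu$, and $(u,f)$ is stationary.*

*Proof.* Suppose that $\|v\|^2$ and $|v|^{2^*}_{2^*}$ differ from their values at $u_j$ by $O(t)$. The normalization then gives
$$E(v)-E(u_j)=m\big(J(v)-J(u_j)\big)+O(t^2).\tag{2.2}$$
Let $\varphi\ge0$ be smooth, $t>0$ small, and $v_j:=(u_j-t\varphi)^+$. We have $\|v_j\|\le\|u_j-t\varphi\|$, so maximality gives
$$E(u_j)\le E(v_j)\le E(u_j-t\varphi)+o(t).$$
This proves the first inequality in (2.1), and also that $\|v_j\|^2=\|u_j\|^2+O(t)$. Boundedness follows by Moser iteration.

Now fix $i$, keep $v_j$ for $j\ne i$, and take $v_i:=(\hat u_i+t\varphi)^+$. This tuple is segregated, and $v_i-\sum_{j\ne i}v_j=\hat u_i+t\varphi$. Hence $\|v_i\|^2=\|u_i\|^2+O(t)$ too. By (2.2) and maximality, $J(\hat u_i+t\varphi)\ge J(\hat u_i)-O(t^2)$, which gives the second inequality.

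The identities follow from (2.2), applied to $(1+t\mu)u_i$ and to the composition of $u$ with the flow of $X$. ∎

We use three standard local estimates; see [GT, Chapter 8]. Here $h\ge0$ is a constant and $B_r=B_r(x)$.

- **(L1)** If $v\ge0$ and $-\Delta v\le Ar^{-2}v+h$ in $B_r$, then $\sup_{B_{r/2}}v\le C_A(\operatorname{av}_{B_r}v+r^2h)$.
- **(L2)** There is $\varepsilon_0>0$ such that a component with $\int_{B_r}u_i^{2^*}\le\varepsilon_0$ satisfies $\sup_{B_{r/2}}u_i\le Cr^{-\frac{m-2}2}|u_i|_{L^{2^*}(B_r)}$.
- **(L3)** If $v$ is continuous and $-\Delta v\le h$ in $B_r$, then $v(x)\le\operatorname{av}_{B_r}v+Cr^2(h+\sup_{B_r}|v|)$.

We take $\varepsilon_0$ less than half the lower bound for $E(u_i)$ in Lemma 2.1.

**Lemma 2.4.** *Let $v\ge0$ be bounded, with $-\Delta v\le Ar^{-2}v+h$ in $B_{2r}$ and $|\{v>0\}\cap B_{2r}|\le\varepsilon r^m$. Then, with constants depending also on $A$,*
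$$\sup_{B_r}v\le Ce^{-c\varepsilon^{-1/m}}\sup_{B_{2r}}v+Cr^2h.$$

*Proof.* Let $t=C_1\varepsilon^{1/m}r$ with $C_1$ large. By (L1) on balls of radius $t$,
$$\sup_{B_\rho}v\le\tfrac12\sup_{B_{\rho+t}}v+Cr^2h\qquad\text{for }r\le\rho\le2r-t.$$
Iterate this $\lfloor r/t\rfloor$ times. ∎

## 3. Test functions and concentrated components

By [LP, Theorem 5.1], for each $\xi\in M$ there is a metric $g_\xi=\phi_\xi^{2^*-2}g$, with $\phi_\xi(\xi)=1$, whose normal coordinates at $\xi$ satisfy
$$\det g_\xi=1+O(|x|^{10}),\qquad S_{g_\xi}=O(|x|^2),\qquad\Delta S_{g_\xi}(\xi)=-\tfrac16|W_g(\xi)|^2.$$
The factor $\phi_\xi$ is built from the curvature at $\xi$. It depends smoothly on $\xi$, and all bounds are uniform in terms of $\Lambda$.

Fix a cut-off $\chi$ equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\infty)$. In these coordinates set
$$U_\delta(x):=[m(m-2)]^{\frac{m-2}4}\Big(\frac\delta{\delta^2+|x|^2}\Big)^{\frac{m-2}2},\qquad V^r_{\delta,\xi}:=\phi_\xi\,\chi(|x|/r)\,U_\delta .$$
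For $m\ge7$ let
$$q:=\frac{4(m-2)}{m-6}.$$

**Lemma 3.1.** *Let $7\le m\le10$, $|W_g(\xi)|\ge\frac1{2\Lambda}$ and $r\le r_0$. There is $0\le\psi\in H_0^1(B_r(\xi))$ with $\gamma(\psi)\ge cr^q$.*

*Proof.* This is Aubin's computation [A]. Let $V=V^r_{\delta,\xi}$ with $\delta\le r$. Up to errors $O((\delta/r)^{m-2})$, we have $|V|_{2^*}^{2^*}=E_0$ and
$$\|V\|^2=E_0+\kappa_m\Big(-\frac{|W_g(\xi)|^2}{12m}+O(r)\Big)\int|x|^2\chi^2U_\delta^2\,dx.$$
The integral is at least $c\delta^4$. So $\gamma(V)\ge c\delta^4-C(\delta/r)^{m-2}$ if $r_0$ is small. Take $\delta$ equal to a small constant times $r^{\frac{m-2}{m-6}}$. ∎

Now fix a small radius $r_*=r_*(m,\Lambda)$ and write $V_{\delta,\xi}:=V^{r_*}_{\delta,\xi}$. Decrease $r_0$ so that the cut-off equals $1$ on $B_{r_0}(\xi)$. Define $e(\delta)$ and $\varrho=\varrho(\delta)$ by the following table, so that $e(\delta)=(\delta/\varrho)^{m-2}$.

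| | $m\le5$ | $m=6$ | $7\le m\le9$ |
|---|---|---|---|
| $e(\delta)$ | $\delta^{m-2}$ | $\delta^4\log(1/\delta)$ | $\delta^4=\varrho^q$ |
| $\varrho$ | $1$ | $(\log(1/\delta))^{-1/4}$ | $\delta^{\frac{m-6}{m-2}}$ |

**Lemma 3.2.** *Let $m\le9$. There is $L=L(m,\Lambda)$ such that every component $u$ of a maximizer with $\sup u>L$ can be written as $u=\alpha V_{\delta,\xi}+w$, where $\frac12\le\alpha\le2$ and*
$$c\le\delta^{\frac{m-2}2}\sup u\le C,\qquad\|w\|^2+\gamma(u)\le Ce(\delta).\tag{3.1}$$
*Moreover,*
$$|B_s(\xi)\smallsetminus\{u>0\}|\le C(s/\varrho)^ms^m\qquad\text{for }\delta\le s\le r_0.\tag{3.2}$$

*Proof.* It suffices to prove (3.1) along a subsequence of any sequence of components $u_n$ with $\sup u_n\to\infty$, on manifolds with geometry bounded by $\Lambda$.

*Step 1: convergence to a bubble.* Put $\mu_n=(\sup u_n)^{-2/(m-2)}$. Rescale $u_n$ by $\mu_n$ around a point where it nearly attains its supremum. The rescaled functions are at most $1$. They converge weakly to some $v\in D^{1,2}(\mathbb R^m)$ with $-\Delta v\le v^p$, and $v\ne0$ by (L1). Hence
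$$\sigma_m|v|_{2^*}^2\le|\nabla v|_2^2\le|v|_{2^*}^{2^*}\le E_0 .$$
These inequalities force equality throughout. By the Aubin–Talenti classification [T], $v$ is a translate of some $U_{\delta_0}$.

So there are $V_n=V_{\delta_0\mu_n,\xi_n}$ with $\langle u_n,V_n\rangle\to E_0$ and $\|V_n\|^2\to E_0$, where the scalar product is that of $\|\cdot\|$. Since $\|u_n\|^2\le E_0$, we get $\|u_n-V_n\|\to0$.

*Step 2: choice of the parameters.* Minimize $\|u_n-\alpha V_{\delta,\xi}\|$ over $\alpha$ and $\delta/(\delta_0\mu_n)$ in $[\frac12,2]$ and $\xi\in\overline{B_{\mu_n}(\xi_n)}$. For large $n$ the minimum is interior. Dropping $n$, we obtain $u=\alpha(V+z)$, with $\|z\|\to0$ and with $z$ orthogonal to $V$, $\partial_\delta V$ and $\partial_\xi V$.

On $\mathbb R^m$, the corresponding orthogonality conditions imply $p\int U_1^{p-1}z^2\le(1-2c)|\nabla z|_2^2$ [BE]. Rescale $z/\|z\|$ and take a weak limit. The weighted integral converges, so for large $n$
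$$p\int V^{p-1}z^2\le(1-c)\|z\|^2.$$

*Step 3: expansion.* In the coordinates at $\xi$, the residual $\mathcal R:=\mathscr L_gV-V^p$ satisfies $|\mathcal R|\le C|x|^2U_\delta$. As $m\le9$, this gives
$$|\mathcal R|_{\frac{2m}{m+2}}\le C\delta^{\frac{m-2}2}\le Ce(\delta)^{1/2},\qquad\int|\mathcal R|V\le Ce(\delta).$$
Hence both $\|V\|^2$ and $|V|_{2^*}^{2^*}$ equal $E_0+O(e(\delta))$. Also $\int V^pz=-\int\mathcal Rz=O(e(\delta)^{1/2}\|z\|)$. Therefore
$$\begin{aligned}E(u)&=E_0+\frac m2\Big(\|z\|^2-p\int V^{p-1}z^2\Big)+o(\|z\|^2)+O\big(e(\delta)+e(\delta)^{1/2}\|z\|\big)\\&\ge E_0+c\|z\|^2-Ce(\delta).\end{aligned}$$
This proves (3.1).

On $B_s(\xi)\smallsetminus\{u>0\}$ we have $|w|=\alpha V\ge c\delta^{\frac{m-2}2}s^{2-m}$. Together with $|w|_{2^*}^2\le C(\delta/\varrho)^{m-2}$, this gives (3.2). ∎

We call such components *peaked*. By (3.2) there is $\theta\in(0,r_0)$ such that, after increasing $L$, we have $\delta\le\theta\varrho$ and
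$$|\{u>0\}\cap B_s(\xi)|\ge\tfrac9{10}|B_s(\xi)|\qquad\text{for }\delta\le s\le\theta\varrho.\tag{3.3}$$

## 4. Triple junctions and optimal partitions

In Lemmas 4.1–4.4, $m\in\{9,10\}$ and $(u_1,\dots,u_k)$ is a continuous maximizer such that
$$d_{k+1}=d_k.$$
Write $K=K_\Lambda$ and $K'=K_{2\Lambda}$. We may assume that $B_{r_0}(x)\subset K'$ for every $x\in K$.

**Lemma 4.1.** *Let $y\in K'$, and let $I$ be a set of indices such that $\int_{B_{2r}(y)}u_j^{2^*}\le\varepsilon_0$ for all $j\notin I$. Then*
$$\sum_{j\in I}\gamma(u_j)+r^{-2}\sum_{j\notin I}\int_{B_{2r}(y)}u_j^2\ge cr^q.\tag{4.1}$$

*Proof.* Let $\eta$ vanish on $B_r(y)$ and equal $1$ outside $B_{2r}(y)$, with $0\le\eta\le1$ and $|\nabla\eta|\le C/r$. The identity $\mathcal O(u_j,f_j;\eta^2)=0$ and Hölder's inequality give
$$\|\eta u_j\|^2=\int\eta^2u_j^{2^*}+\int|\nabla\eta|^2u_j^2\le E(u_j)^{2/m}|\eta u_j|_{2^*}^2+\int|\nabla\eta|^2u_j^2.$$
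The last integral is at most $C$, and $|\eta u_j|_{2^*}\ge c$ for $j\notin I$. Hence
$$\gamma(\eta u_j)\ge\gamma(u_j)-Cr^{-2}\int_{B_{2r}(y)}u_j^2\qquad(j\notin I).$$
These functions, together with the function $\psi$ of Lemma 3.1, form a segregated tuple with at most $k+1$ members. Its total gain is therefore at most $d_{k+1}=\sum_j\gamma(u_j)$. This yields (4.1). ∎

For small $r$, depending on $u$, we may take $I=\emptyset$. If $m=9$, then $q=\frac{28}3$. Writing $a_j(y,r):=\sup_{B_r(y)}u_j$, we obtain
$$\max_ja_j(y,r)\ge cr^{7/6}\qquad\text{for }y\in K'\text{ and small }r.\tag{4.2}$$

**Lemma 4.2.** *Let $m=9$. Each $x\in K$ lies in at least one and at most two of the sets $\overline{\Omega_j}$.*

*Proof.* In this proof the constants may depend on $u$. The first assertion follows from (4.2). For the second we may assume that $x$ lies in $\Gamma:=M\smallsetminus\bigcup_j\Omega_j$.

Let $z\in\Gamma\cap K'$ and let $r$ be small. By (4.2) and (L1), some $i$ satisfies $\operatorname{av}_{B_r(z)}u_i\ge cr^{7/6}$. By (2.1) and (L3) applied to $-\hat u_i$,
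$$\operatorname{av}_{B_r(z)}u_i\le\sum_{j\ne i}\operatorname{av}_{B_r(z)}u_j+Cr^2 .$$
So at least two indices satisfy $a_j(z,r)\ge cr^{7/6}$.

Define $P(y,r):=\{j:a_j(y,r)\ge c_1r^{7/6}\}$ with $c_1$ small. For $y$ near $x$ and radii at most some small $r_1$, the following hold.

- If $B_{r/2}(y)$ meets $\Gamma$, then $P(y,r)$ has at least two elements, by the previous paragraph.
- If $B_r(y)\subset B_{r'}(y')$ and $r\le r'\le2r$, then $P(y,r)\cup P(y',r')$ has at most two elements. Otherwise three of the numbers $a_j(y',r')$ would have product at least $cr^{7/2}$. Lemma A.1 bounds this product by $Cr^{15/4}$.

Let $y\in B_{r_1/8}(x)\cap\Omega_j$ and $\rho=\operatorname{dist}(y,\Gamma)$. Then $B_\rho(y)\subset\Omega_j$, so (4.2) gives $j\in P(y,4\rho)$. By the two properties above, $P(y,r)$ is independent of $r\in[4\rho,r_1/2]$, and it equals $P(x,r_1)$. Hence $j$ belongs to the two-element set $P(x,r_1)$. ∎

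In the next two lemmas the constants again depend only on $\Lambda$.

**Lemma 4.3.** *Let $m=9$, $y\in K'$, and let $r$ be small in terms of $\Lambda$. If $u_i\le r^2$ in $B_{10r}(y)$, then $|B_{10r}(y)\smallsetminus\Omega_i|\ge r^{19/2}$.*

*Proof.* Suppose not. Then the numbers $v_j:=|\Omega_j\cap B_{10r}(y)|$ satisfy $\sum_{j\ne i}v_j<r^{19/2}$. Let $I$ consist of those $j$ with $\int_{B_{8r}(y)}u_j^{2^*}>\varepsilon_0$. Note that $i\notin I$. We estimate the terms in (4.1).

The index $i$ contributes at most $Cr^{11}$.

Let $j\notin I$ and $j\ne i$. By (L2), $u_j\le Cr^{-7/2}$ in $B_{4r}(y)$, so $-\Delta u_j\le Cr^{-2}u_j$ there. Lemma 2.4 gives
$$u_j\le Cr^{-7/2}\exp(-cr^{-1/18})\qquad\text{in }B_{2r}(y).$$
Since $\sum_{j\ne i} v_j<r^{19/2}$, these indices together contribute at most $Cr^{11}$.

Let $j\in I$. Then $\varepsilon_0\le v_j(\sup u_j)^{2^*}$, so $u_j$ is peaked and its parameters satisfy $\delta_j\le Cv_j^{1/9}\le Cr^{19/18}$. If $\xi_j\notin B_{9r}(y)$, then
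$$\int_{B_{8r}(y)}u_j^{2^*}\le C(\delta_j/r)^9+C\|w_j\|^{2^*}<\varepsilon_0,$$
which is false. So $\xi_j\in B_{9r}(y)$, and (3.3) with $s=\min\{r,\theta\varrho_j\}$ gives $cs^9\le v_j<r^{19/2}$. This forces $s=\theta\varrho_j$. By (3.1),
$$\gamma(u_j)\le C\varrho_j^{28/3}\le C\varrho_j^9\le Cv_j.$$

Altogether (4.1) gives $cr^{28/3}\le Cr^{19/2}$. This is impossible for small $r$. ∎

**Lemma 4.4.** *Let $m=9$. There is $c_0=c_0(\Lambda)>0$ such that $\int_{B_{r_0}(x)}u_i^{2^*}\ge c_0$ whenever $x\in K\cap\overline{\Omega_i}$.*

*Proof.* Suppose that the integral is less than $c_0$, and put $a(\rho):=a_i(x,\rho)$. By (L2), $a(r_0/2)$ is small if $c_0$ is small.

Let $\rho\in[r_0/4,r_0/2]$ with $r:=a(\rho)^{1/2}>0$, and let $y\in B_{\rho-10r}(x)$. Lemma 4.3 and (L3) give
$$u_i(y)\le(1-cr^{1/2}+Cr^2)\,a(\rho).$$
Taking fourth roots, and decreasing $c$,
$$a(\rho-10r)^{1/4}\le a(\rho)^{1/4}-cr.$$
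Define $\rho_0=r_0/2$, $t_n=a(\rho_n)^{1/2}$ and $\rho_{n+1}=\rho_n-10t_n$. By telescoping, $\sum_nt_n\le Ca(\rho_0)^{1/4}\le r_0/40$ if $c_0$ is small. So $\rho_n\ge r_0/4$ for all $n$, and $t_n\to0$. Thus $u_i=0$ in $B_{r_0/4}(x)$, contrary to $x\in\overline{\Omega_i}$. ∎

**Proof of Theorem 1.1.** Suppose that $d_k$ has a continuous maximizer and that $d_{k+1}=d_k$. Put $F_i:=K\cap\overline{\Omega_i}$. We claim that:

- the sets $F_i$ cover $K$ with multiplicity at most $11-m$;
- $\int_{B_{r_0}(x)}u_i^{2^*}\ge c_0(\Lambda)$ for every $x\in F_i$.

For $m=9$ this is Lemmas 4.2 and 4.4. For $m=10$ we have $q=m-2$. Letting $r\to0$ in (4.1), with $I=\emptyset$, gives $\sum_ju_j^2\ge c$ on $K'$. So for $x\in K$ the connected set $B_{r_0}(x)$ lies in a single $\Omega_i$, and $u_i\ge c$ on it. The claim follows.

Since $\int_Mu_i^{2^*}\le E_0$, a $2r_0$-separated subset of $F_i$ has at most $N:=E_0/c_0$ points. Hence $F_i$ is covered by at most $N$ closed balls of radius $2r_0$. The connected components of their union split $F_i$ into disjoint closed sets of diameter at most $D:=4Nr_0$. Therefore $w_{10-m}(K)\le D$.

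Under $(B1)$ or $(B2)$ with this $D$, we conclude that $d_{k+1}>d_k$ whenever $d_k$ has a continuous maximizer. Also $K\ne\emptyset$, so $g$ is not locally conformally flat. For $k=1$ a continuous maximizer is Aubin's solution of the Yamabe problem [A]. Proposition 2.2 and induction on $k$ finish the proof. ∎

**Proof of Corollary 1.2.** (a) For large $t$ the products have uniformly bounded geometry, and their scalar curvature is bounded below by a positive constant. Their Weyl tensors converge uniformly to that of $X\times\mathbb R^{\dim N}$, which vanishes nowhere.

Indeed, where it vanishes, the sectional curvature of an orthonormal pair $e,e'$ has the form $A(e,e)+A(e',e')$. The flat and mixed planes then force $A=0$, contradicting $S_{g_X}>0$.

So $K_\Lambda=X\times N$ for some $\Lambda$ independent of $t$. This set contains squares with opposite sides at distance at least $ct$.

(b) Fix a smooth convex body $\mathcal C\subset\mathbb R^2\times\mathbb R^{m-1}$, invariant under $O(2)\times O(m-1)$, whose boundary contains $B_1^2\times\mathbb S^{m-2}$. Choose it with a profile curve of positive curvature near $\mathbb R^2\times\{0\}$.

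The boundary of $\mathcal C+(B_T^2\times\{0\})$ is an $m$-sphere containing $B_T^2\times\mathbb S^{m-2}$. Its principal curvatures are nonnegative, and $m-2$ of them are bounded below independently of $T$. So these spheres have uniformly bounded geometry and uniformly positive scalar curvature.

Form the Gromov–Lawson connected sum [GL] with a fixed metric of positive scalar curvature on $M$. Do so at a point of $\{0\}\times\mathbb S^{m-2}$, in the same way for all $T$. The resulting metrics on $M$ have geometry bounded by a fixed $\Lambda$, and $K_\Lambda$ contains a square with opposite sides at distance at least $cT$. For large $T$, all nearby metrics satisfy the hypothesis of Theorem 1.1 with $2\Lambda$ in place of $\Lambda$. ∎

**Remark 4.5.** In dimensions $8$ and $7$, the exponent $7/6$ in (4.2) becomes $3$ and $15/2$ respectively. The model triple junction vanishes to order $3/2$, so our argument does not extend to these dimensions.

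## 5. Finiteness in dimensions at most six

In this section constants may depend on $(M,g)$, but not on $\ell$ or on the maximizer. By Lemma 2.1 it suffices to bound $|\Omega_i|$ from below for all maximizers.

A component bounded by $L$ has $|\Omega_i|\ge cL^{-2^*}$. If $m\le5$, a peaked component has $|\Omega_i|\ge c\theta^m$ by (3.3). This proves Theorem 1.3 for $m\le5$.

From now on $m=6$. If $d_1=0$, every component of a maximizer minimizes $E$ on $M$ and is therefore positive, so $\ell=1$. We may thus assume $d_1>0$.

For a peaked component put $T_j:=\log(1/\delta_j)$, so that $\varrho_j=T_j^{-1/4}$. We shall bound $T_j$ from above. After increasing $L$, peaked components have the following three properties.

First,
$$u_j(x)\le CT_j^{1/2}\delta_j^2\big(\delta_j+\operatorname{dist}(x,\xi_j)\big)^{-4}.\tag{5.1}$$
Let $d=\operatorname{dist}(x,\xi_j)$. For $d\le C\delta_j$ this follows from (3.1). Otherwise apply (L2) on $B_{cd}(x)$, where the $L^3$ norm of $u_j$ is at most $C\delta_j^2(d^{-2}+T_j^{1/2})$.

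Second, if $\delta_j\le s\le T_j^{-1/2}$ and $B\subset B_s(\xi_j)$ is a ball of radius $s/10$, then
$$\operatorname{av}_Bu_j\ge c\delta_j^2s^{-4}-C\delta_j^2T_j^{1/2}s^{-2}\ge c\delta_j^2.\tag{5.2}$$

Third, since the sets $\Omega_j$ are disjoint, (3.3) gives, for $j\ne k$,
$$\max\{\delta_j,\delta_k\}\le s\le\theta\min\{\varrho_j,\varrho_k\}\quad\Longrightarrow\quad\operatorname{dist}(\xi_j,\xi_k)\ge cs.\tag{5.3}$$

By (3.3), at most $CT^{3/2}$ peaked components have $T_j\le T$. Hence
$$\sum_{T_j\ge T}e^{-T_j}\le Ce^{-T/2}.\tag{5.4}$$

Fix a small $R$, with $4R\le R_0$ as in Lemma B.2. Then fix a large $T_0$, and call a component *sharp* if it is peaked with $T_j\ge T_0$. By (3.1) and (5.4), the sharp components have total gain less than $d_1\le d_\ell$. So every maximizer has a component which is not sharp.

For sharp $j$ set $s_j:=T_j^{-3}$. Choose a cut-off $\eta_j$ at scale $s_j$ which vanishes on $B_{s_j/2}(\xi_j)$ and equals $1$ outside $B_{s_j}(\xi_j)$. Put
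$$h_j:=-2\langle\nabla\eta_j,\nabla u_j\rangle-u_j\Delta\eta_j .$$
By (5.1), $u_j\le1$ wherever $\eta_j\ne0$.

**Lemma 5.1.** *If $T_0$ is large, every sharp component $u_j$ is positive a.e. in $B_{100s_j}(\xi_j)$, and*
$$\eta_ju_j+|\nabla(\eta_ju_j)|+|h_j|\le T_j^{20}\delta_j^2\qquad\text{in }B_{2s_j}(\xi_j).\tag{5.5}$$

*Proof.* Once positivity is known, (2.1) shows that $-\Delta u_j=f_j$ in $B_{100s_j}(\xi_j)$. Then (5.5) follows from (5.1) and the interior gradient estimate.

Order the sharp components by nonincreasing $T_j$, and assume the lemma for those preceding $u_i$. In this proof only, read $\eta_k$ as $1$ and $h_k$ as $0$ for all other $k\ne i$. Write $T=T_i$, $\delta=\delta_i$, $s=T^{-2}$ and $B_r=B_r(\xi_i)$, and put
$$z:=\sum_{k\ne i}\eta_ku_k .$$
The constants below do not depend on $T_0$.

*For $k\ne i$ we have $u_k\le CT$ on $B_{2s}\cap\{\eta_k\ne0\}$.* This is clear if $u_k$ is not peaked or if it precedes $u_i$. Otherwise $T_k\le T$. If $\delta_k\ge T^{-1/2}$, use (3.1). If $\delta_k<T^{-1/2}$, then (5.3) gives $\operatorname{dist}(\xi_i,\xi_k)\ge cT^{-1/4}$, and (5.1) applies.

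*We have $\sum_{k\ne i}|h_k|\le\delta^3$ in $B_{2s}$.* If $k$ precedes $i$ and $T_k\le T^2$, then (5.3) gives $\operatorname{dist}(\xi_i,\xi_k)\ge cT^{-1/2}$. So $h_k=0$ in $B_{2s}$. If $T_k>T^2$, then $|h_k|\le\delta^3$ by (5.5). The supports of the $h_k$ are disjoint.

From these two facts and (2.1), in $B_{2s}$,
$$z\le CT,\qquad-\Delta z\le CTz+\delta^3,\qquad-\Delta(u_i-z)\ge-Cu_i-CTz-\delta^3.\tag{5.6}$$
By (3.2), $|\{z>0\}\cap B_{2s}|\le CT^{-21/2}s^6$. Lemma 2.4 now gives
$$z\le CT\exp(-cT^{7/4})+Cs^2\delta^3\le\delta^3\qquad\text{in }B_s.$$
So $y:=u_i-z+\delta^3$ satisfies $y\ge u_i\ge0$ and $-\Delta y+Cy\ge-CT\delta^3$ in $B_s$. The weak Harnack inequality [GT, Theorem 8.18] and (5.2) yield $y\ge c\delta^2$ in $B_{s/4}$. Hence $u_i\ge c\delta^2-\delta^3>0$ in $B_{s/4}\supset B_{100s_i}$. ∎

From now on constants may depend on $R$ and $T_0$. For components which are not sharp, set $\eta_j=1$ and $h_j=0$. Define
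$$Z_j:=\eta_ju_j,\qquad G_j:=\eta_jf_j+h_j .$$
By Lemma 5.1, $Z=(\prod_j\eta_j)u$. So $(Z,G)$ is stationary, by Lemmas 2.3 and B.1.

The functions $|Z|$ and $|G|$ are uniformly bounded, and $|G_j|\le CZ_j+|h_j|$. The identity $\mathcal O(Z,G;1)=0$ then bounds $Z$ in $H^1$. Since some component is not sharp,
$$|Z|_2\ge c.\tag{5.7}$$

**Lemma 5.2.** *Let $x_0\in M$ and $0<\varepsilon\le R/8$, and write $B_r=B_r(x_0)$. Assume that $r_j:=\operatorname{dist}(x_0,\xi_j)\ge100s_j$ for every sharp $j$ with $B_{s_j}(\xi_j)\not\subset B_\varepsilon$. Then, for all $\tau\ge\tau_0$,*
$$|Z|_{L^2(B_R)}\le C\varepsilon^{-2}e^{2\tau\varepsilon^{-1/4}}\|Z\|_{H^1(B_{2\varepsilon})}+Ce^{-c\tau}.$$
*Here $c,C,\tau_0$ do not depend on $x_0$ or $\varepsilon$.*

*Proof.* Let $r=\operatorname{dist}(\cdot,x_0)$ and $\psi(r)=\tau r^{-1/4}$. Take a cut-off $\zeta$ equal to $1$ on $B_{3R}\smallsetminus B_{2\varepsilon}$ and supported in $B_{4R}\smallsetminus B_\varepsilon$. Put
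$$\mathcal A:=\int e^{2\psi}\zeta^2|Z|^2,\qquad\mathcal B:=\varepsilon^{-4}e^{2\psi(\varepsilon/2)}\|Z\|_{H^1(B_{2\varepsilon})}^2+e^{2\psi(2R)},\qquad\mathcal E_j:=\int e^{2\psi}\zeta^2h_j^2.$$
Lemmas B.1 and B.2, applied to $\zeta Z$, give
$$c\tau^3\mathcal A\le C\mathcal A+C\mathcal B+C\sum_j\mathcal E_j.\tag{5.8}$$
If $\mathcal E_j\ne0$, then $r_j\ge100s_j$ and $r_j\ge0.99\,\varepsilon$. We distinguish three cases.

*Case 1: $T_j\ge\psi(r_j/2)$.* By (5.5), $\mathcal E_j\le Ce^{2T_j}T_j^{40}e^{-4T_j}\le Ce^{-T_j}$.

*Case 2: $r_j\ge5R/2$.* Then $\mathcal E_j\le Ce^{2\psi(2R)}e^{-T_j}$.

By (5.4), these two cases contribute at most $C\mathcal B$ in total.

*Case 3: all other $j$.* Here $t:=\psi(r_j)\ge T_j/2$. Let $\rho:=\min\{r_j/2,T_j^{-1/2}\}$, so that $\rho\ge50s_j$. Consider the point at distance $\rho/2$ from $\xi_j$ on the geodesic to $x_0$, and let $B^j$ be the ball of radius $\rho/10$ around it.

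Then $B^j\subset B_{3R}\smallsetminus B_{\varepsilon/2}$, and $\eta_j=1$ on $B^j$. We have $r\le r_j-0.4\rho$ on $B^j$, while $r\ge r_j-0.02\rho$ on the support of $h_j$. Hence
$$\inf_{B^j}\psi-\sup_{\operatorname{supp}h_j}\psi\ge ct\rho/r_j\ge c\sqrt t.$$
By (5.2) and (5.5), $\int h_j^2\le CT_j^{40}\int_{B^j}Z_j^2$. Therefore
$$\mathcal E_j\le Ct^{40}e^{-c\sqrt t}\int_{B^j}e^{2\psi}Z_j^2\le C\int_{B_{3R}\smallsetminus B_{\varepsilon/2}}e^{2\psi}Z_j^2.$$
Each $\mathcal E_j$ is thus controlled by its own component $Z_j$. Summing over $j$, this case contributes at most $C(\mathcal A+\mathcal B)$.

For large $\tau$, (5.8) now gives $\mathcal A\le C\mathcal B$. Divide by $e^{2\psi(R)}$ and add the integral of $|Z|^2$ over $B_{2\varepsilon}$. ∎

**End of the proof of Theorem 1.3.** Suppose that a sequence of maximizers has components $u_{i_n}$ with $T^{(n)}:=T_{i_n}\to\infty$. Let $Z^n$ be the corresponding tuples.

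Apply Lemma 5.2 with $x_0=\xi_{i_n}$ and $\varepsilon=s_{i_n}$. Its hypothesis holds because the balls $B_{100s_j}(\xi_j)$ are disjoint. By (5.5),
$$|Z^n|_{L^2(B_R(\xi_{i_n}))}\le C(T^{(n)})^{26}\exp\big(2\tau(T^{(n)})^{3/4}-2T^{(n)}\big)+Ce^{-c\tau}.$$
Let $n\to\infty$ and then $\tau\to\infty$. Along a subsequence, $Z^n\to0$ in $L^2(B_{R/2}(x))$ for some $x\in M$.

Suppose that this convergence holds at a point $x$. The identity $\mathcal O(Z^n,G^n;\mu)=0$, with a cut-off $\mu$, gives $Z^n\to0$ in $H^1(B_{R/4}(x))$. Lemma 5.2 applies at $x$ with $\varepsilon=R/8$, since $101s_j\le R/8$ when $T_0$ is large. Hence $Z^n\to0$ in $L^2(B_R(x))$.

As $M$ is compact and connected, finitely many such steps give $Z^n\to0$ in $L^2(M)$. This contradicts (5.7).

So the numbers $T_j$ are uniformly bounded, and (3.3) gives $|\Omega_j|\ge v_0$. ∎

## Appendix A. A decay estimate for three phases

**Lemma A.1.** *Let $u_1,u_2,u_3\in H^1(M)$ be bounded and segregated, with $-\Delta u_i\le Au_i$. Then $\prod_i\sup_{B_r(y)}u_i\le Cr^{15/4}$ for all $y$ and $r$, with $C$ independent of $y$ and $r$.*

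*Proof.* First let $0\le v_i\le1$ be subharmonic $H^1_{\rm loc}$ functions in the Euclidean unit ball, with $v_iv_j=0$ for $i\ne j$. Let $\nu_i(t)$ be the fraction of $\partial B_t$ on which $v_i>0$, and put $\alpha_i:=2(1-\nu_i)$. Then $\alpha_1+\alpha_2+\alpha_3\ge4$.

Spherical symmetrization and the Friedland–Hayman bound [FH] give, for a.e. $t$,
$$t^2\operatorname{av}_{\partial B_t}|\nabla_{\rm tan}v_i|^2\ge\alpha_i(\alpha_i+m-2)\operatorname{av}_{\partial B_t}v_i^2.$$
Set $H_i:=\operatorname{av}_{\partial B_t}v_i^2$, which is nondecreasing, and $I_i:=\frac12(tH_i'+(m-2)H_i)$. In the sense of measures,
$$tI_i'=\tfrac{t^2}2\operatorname{av}_{\partial B_t}\Delta(v_i^2)\ge t^2\operatorname{av}_{\partial B_t}|\nabla v_i|^2\ge2\alpha_iI_i.$$
The last step uses $t^2(\partial_tv_i)^2\ge2\alpha_itv_i\partial_tv_i-\alpha_i^2v_i^2$.

Thus each $I_i$ is nondecreasing, and so is $t^{-8}I_1I_2I_3$. Also $I_i(\frac12)\le4\int_{1/2}^{3/4}I_i\le C$, and $I_i\ge\frac{m-2}2H_i$. Hence
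$$H_1H_2H_3\le Ct^8\qquad\text{for }t\le\tfrac12.\tag{A.1}$$

Now let $\Pi(y,r):=\prod_i\sup_{B_r(y)}u_i$. Take any $y_n\in M$ and $r_n\to0$ with $\Pi(y_n,r_n)>0$. Rescale $B_{r_n}(y_n)$ to the unit ball, and divide each $u_i$ by its supremum there. By Caccioppoli's inequality, a subsequence converges in $L^2_{\rm loc}$ to functions $v_i$ as above. By (L1) and (A.1),
$$\limsup_{n\to\infty}\frac{\Pi(y_n,\rho r_n)}{\Pi(y_n,r_n)}\le C\rho^4\qquad\text{for }\rho\le\tfrac14,$$
with $C$ independent of $\rho$ and of the sequence.

Fix $\rho$ with $C\rho^4<\rho^{15/4}$. Then $\Pi(y,\rho r)\le\rho^{15/4}\Pi(y,r)$ for all $y$ and all small $r$. Iterating proves the lemma. ∎

## Appendix B. A Carleman estimate for stationary pairs

**Lemma B.1.** *If $(Z,G)$ is stationary and $\eta$ is smooth, then $(\eta Z,G_\eta)$ is stationary, where $G_\eta:=\eta G-2\langle\nabla\eta,\nabla Z\rangle-Z\Delta\eta$.*

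*Proof.* We claim that, for any scalar $Z\in H^1$ and $G\in L^2$,
$$\mathcal O(\eta Z,G_\eta;\mu)=\mathcal O(Z,G;\eta^2\mu),$$
$$\mathcal I(\eta Z,G_\eta;X)=\mathcal I(Z,G;\eta^2X)+\mathcal O(Z,G;\eta\langle X,\nabla\eta\rangle).$$
In each identity the terms containing $G$ cancel. The difference of the two sides is therefore a continuous quadratic form in $Z\in H^1$. It vanishes for smooth $Z$, as one sees by choosing $G=-\Delta Z$. So it vanishes identically. Now sum over the components. ∎

**Lemma B.2.** *There are $R_0,\tau_0,c>0$, depending only on $(M,g)$, with the following property. Let $(Z,G)$ be stationary, with $Z$ compactly supported in $B_{R_0}(x_0)\smallsetminus\{x_0\}$. Let $r=\operatorname{dist}(\cdot,x_0)$ and $\psi=\tau r^{-1/4}$, where $\tau\ge\tau_0$. Then*
$$c\tau^3\int e^{2\psi}|Z|^2\le\int e^{2\psi}|G|^2.$$

*Proof.* Put
$$\omega:=\tfrac14\tau r^{-9/4},\qquad\lambda:=\tfrac98\omega,\qquad\mu:=\tfrac12\Delta\psi+\lambda,\qquad Q:=|\nabla\psi|^2+2\lambda.$$
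Let $v:=e^\psi Z$ and $Bv:=\langle\nabla\psi,\nabla v\rangle+\mu v$. By Lemma B.1, the pair $(v,\,e^\psi G-2Bv+Qv)$ is stationary.

Add the identity $\mathcal I=0$ with $X=\nabla\psi$ to the identity $\mathcal O=0$ with this $\mu$. Integrating the term $Qv\cdot Bv$ by parts, and summing over the components, we obtain
$$\int(\nabla^2\psi+\lambda g)(\nabla v,\nabla v)+\Big(\tfrac12\langle\nabla Q,\nabla\psi\rangle-\lambda Q-\tfrac12\Delta\mu\Big)|v|^2+2|Bv|^2=\int e^\psi G\cdot Bv.$$

The radial eigenvalue of $\nabla^2\psi$ is $\frac54\omega$, and the others are $-\omega(1+O(r^2))$. So the first term is nonnegative if $R_0\le1$ is small.

Since $|\nabla\psi|^2=\omega^2r^2$, the coefficient of $|v|^2$ equals
$$\big(\tfrac54-\tfrac98\big)\omega^3r^2+O(\omega^2+\omega r^{-2}).$$
As $\omega r^2\ge\tau/4$, this is at least $\frac1{16}\omega^3r^2\ge c\tau^3$ for large $\tau$.

Finally, the right-hand side is at most $\int2|Bv|^2+\frac18e^{2\psi}|G|^2$. ∎
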